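# Restricted invertibility up to full rank: beyond the maximum-volume bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the restricted invertibility theorem of Naor and Youssef by replacing its factor $r-k$ with $r-k+(\log 2r)^\alpha$, for an absolute constant $\alpha>0$. At full rank, we show that every real $n\times m$ matrix with orthonormal rows has an $n\times n$ submatrix whose inverse has norm $O(\sqrt{nm}/(\log 2n)^\alpha)$. To our knowledge this is the first improvement, by more than a constant factor, of the classical maximum-volume bound in the Goreinov–Tyrtyshnikov–Zamarashkin problem.

## 1. Known and new results

All matrices and functions are real, and $c,C>0$ denote absolute constants. For an $n\times m$ matrix $A$, let $s_1(A)\ge s_2(A)\ge\cdots$ be its singular values, and let $A_\sigma$ be the submatrix with columns indexed by $\sigma\subseteq[m]$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$.

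### Previous work

Extending work of Bourgain–Tzafriri, Vershynin and Spielman–Srivastava, Naor and Youssef [NY] proved that for $k<r\le\operatorname{rank}A$ there is a set $\sigma$ of size $k$ with

$$s_{\min}(A_\sigma)^2\ge c\,\frac{r-k}{mr}\sum_{i\ge r}s_i(A)^2. \tag{1}$$

Interlacing polynomials give further bounds [NY, MSS, Ra, Xu]. In the basic case $AA^T=I_n$, $m\ge 2n$, the best of all these bounds have order

$$s_{\min}(A_\sigma)^2\ge c\,\frac{(n-k+1)^2}{nm}. \tag{2}$$

For $k=n$ and $AA^T=I_n$, a submatrix of maximum volume satisfies $\|A_\sigma^{-1}\|^2\le 1+n(m-n)$ [HP, GTZ]. Goreinov, Tyrtyshnikov and Zamarashkin [GTZ] conjectured that $\|A_\sigma^{-1}\|^2\le m$ is always attainable. Sengupta and Pautov [SP] proved this for $n=2$. For general $n$, Xu [Xu] improved the constant, but the best known order has remained $n(m-n)$; see the recent account in [Su]. Likewise, the best known Frobenius bound is $\|A_\sigma^{-1}A_{\sigma^c}\|_F^2\le n(m-n)$, which is given by maximum volume and by volume sampling; see [KO].

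### New results

Throughout, $\alpha=10^{-6}$. We have not optimized this exponent.

**Theorem 1.** *If $A$ is an $n\times m$ matrix and $1\le k\le r\le\operatorname{rank}A$, there is $\sigma\subseteq[m]$ with $|\sigma|=k$ and*

$$s_{\min}(A_\sigma)^2\ge c\,\frac{r-k+(\log 2r)^\alpha}{mr}\sum_{i\ge r}s_i(A)^2 .$$

**Theorem 2.** *If $A$ is an $n\times m$ matrix of rank $n<m$, it has an invertible $n\times n$ submatrix $A_\sigma$ with*

$$\|A_\sigma^{-1}A_{\sigma^c}\|_F^2\le \frac{C\,n(m-n)}{\bigl(\log(2\min\{n,m-n\})\bigr)^{2\alpha}}.$$

*If $AA^T=I_n$, the same bound holds for $\|A_\sigma^{-1}\|^2-1$.*

In particular, the numerator in (2) improves to $(n-k)^2+(\log 2n)^{2\alpha}$. Both theorems follow from a result on interpolation.

**Theorem 3.** *Let $\nu$ be a probability measure of full support on a finite set, and let $\mathcal V\subseteq L^2(\nu)$ have dimension $n$. There are points $y_1,\dots,y_n$ and functions $f_1,\dots,f_n\in\mathcal V$ with $f_i(y_l)=\delta_{il}$ and*

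$$\sum_{i=1}^n\|f_i\|_{L^2(\nu)}^2\le \frac{Cn}{(\log 2n)^{2\alpha}}.$$

Our gain over (2) is unbounded only for $k$ close to $n$. Some restriction of this kind is unavoidable.

**Proposition 4.** *For all large $n$ there is an $n\times 2n$ matrix $A$ with $AA^T=I_n$ such that $s_{\min}(A_\sigma)\le C(n-k+\sqrt n)/n$ whenever $1\le|\sigma|=k\le n$.*

So (2) cannot be improved in general when $n-k\ge\sqrt n$. Taking $k=r=n-\lceil\sqrt n\rceil$ also shows that the new term in Theorem 1 cannot exceed $O(\sqrt r)$. We do not settle the conjecture of [GTZ], and our proof does not give an efficient algorithm.

### Method

We sample the interpolation points with probability proportional to a high power $\beta$ of the determinant. The exchange identity familiar from volume sampling [AB, DW] then bounds the functions $f_i$ in $L^\beta$. The main task is to show that their $L^2$ norms are much smaller than their $L^\beta$ norms.

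In Section 3 we find, among the zeros of $f_1$, a large family of nearly independent points. That step is a variant of the pinning argument of [Mo, RT]. In Section 4 we show that a function vanishing on such a family cannot have comparable $L^2$ and $L^\beta$ norms.

## 2. The matrix statements

Apply Theorem 3 to the row space of an $n\times m$ matrix $A$ of rank $n$, with $\nu$ uniform on $[m]$. The $f_i$ are the rows of $A_\sigma^{-1}A$, where $\sigma=\{y_1,\dots,y_n\}$. Thus

$$\|A_\sigma^{-1}A\|_F^2\le Cnm/(\log 2n)^{2\alpha}. \tag{3}$$

**Proof of Theorem 2.** For $m\ge2n$, use (3). For $m<2n$, apply (3) to an $(m-n)\times m$ matrix $A'$ whose rows span $\ker A$. Call the resulting column set $\sigma^c$, and put $X=(A'_{\sigma^c})^{-1}A'_\sigma$. Then $A_{\sigma^c}=-A_\sigma X^T$. Hence $A_\sigma$ is invertible and $A_\sigma^{-1}A_{\sigma^c}=-X^T$, which gives the bound.

If $AA^T=I_n$, then $\|A_\sigma^{-1}\|^2=\|A_\sigma^{-1}A\|^2=1+\|A_\sigma^{-1}A_{\sigma^c}\|^2$. ∎

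**Proof of Theorem 1.** The term $r-k$ is supplied by (1). Deleting columns does not decrease $s_{\min}$, so it suffices to treat $k=r$. Put $q=\lceil(\log 2r)^\alpha\rceil\le r$ and $S=\sum_{i\ge r}s_i(A)^2$.

Suppose $S\le2q\,s_r(A)^2$. Let the rows of $W$ be the top $r$ right singular vectors of $A$, so that $A^TA\succeq s_r(A)^2W^TW$. Applying (3) to $W$ gives a set $\sigma$ of size $r$ with

$$s_{\min}(A_\sigma)^2\ge \frac{c\,q^2s_r(A)^2}{mr}\ge\frac{c\,qS}{2mr}.$$

Otherwise $\sum_{i\ge r+q}s_i(A)^2\ge S/2>0$, and we apply (1) with $(r,r+q)$ in place of $(k,r)$. ∎

**Proof of Proposition 4.** Szarek [Sz] proved that an $n\times n$ matrix $G'$ with independent $N(0,1/n)$ entries satisfies
$$\mathbb P\bigl(s_{n-t}(G')>Ct/n\bigr)\le Ce^{-ct^2}\qquad(1\le t\le n/2).$$
Let $G$ be an $n\times2n$ matrix with such entries, and let $C'$ be a large constant. By a union bound, with probability tending to one, all of its at most $4^n$ square submatrices $G'$ of order $n$ satisfy $s_{n-t}(G')\le Ct/n$ for all $C'\sqrt n\le t\le n/2$. Also $s_n(G)\ge1/3$ with probability tending to one, since $s_n(G)\to\sqrt2-1$.

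Take $A=(GG^T)^{-1/2}G$. Given $\sigma$, extend $G_\sigma$ to such a submatrix $G'$ and put $t=\max\{n-k,\lceil C'\sqrt n\rceil\}$. If $t\le n/2$, then $s_k(A_\sigma)\le3s_k(G')\le 3Ct/n$. If $t>n/2$, use $s_k(A_\sigma)\le1$. ∎

## 3. Proof of Theorem 3

Write $\Gamma_\mu(h_I)=\det(\langle h_i,h_l\rangle_{L^2(\mu)})_{i,l\in I}$. For a signed measure, $\|\cdot\|_1$ denotes the sum of the absolute masses of its atoms. The following proposition is proved in Section 4.

**Proposition 5.** *Let $B$ be a sufficiently large integer and $\beta=B^{71}$. Let $\mu$ be a probability measure of full support on a finite set $\Omega$, and let $V\subseteq L^2(\mu)$ have dimension $D_0+D$, where $D_0\ge0$. Let $(z_i,h_i)$, $D_0<i\le D_0+D$, be exchangeable random pairs in $\Omega\times V$ with $h_i(z_l)=\delta_{il}$. Suppose that*

- *(a) $D\ge(D_0+1)\exp(B^{1200})$;*
- *(b) $\mathbb E\|\operatorname{Law}(z_i\mid z_l,\ l\ne i)-\mu\|_1\le B^{-1200}$;*
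- *(c) $\mathbb E\,\Gamma_\mu(h_I)\le B^{|I|}/|I|!$ for every nonempty index set $I$.*

*Then, with probability at least $1-1/B$, every nonzero $f\in V$ vanishing at all the $z_i$ satisfies $\|f\|_{L^\beta(\mu)}>B\|f\|_{L^2(\mu)}$.*

### 3.1. The random points

Fix a basis $v_1,\dots,v_n$ of $\mathcal V$ and put $\Delta(y)=\det(v_i(y_l))$. For $\beta\ge4$, sample $y=(y_1,\dots,y_n)$ with probability

$$Z^{-1}|\Delta(y)|^\beta\prod_l\nu(y_l),$$

where $Z$ is the normalizing constant. Let $f_i\in\mathcal V$ satisfy $f_i(y_l)=\delta_{il}$. The pairs $(y_i,f_i)$ are exchangeable. In this section, unmarked function norms refer to $\nu$.

**Lemma 6.** *We have $\mathbb E\|f_1\|_\beta^\beta\le1$. For $|I|=k$, we have $\mathbb E\,(k!\,\Gamma_\nu(f_I))^{\beta/2}\le1$.*

*Proof.* Replacing the points $y_i$, $i\in I$, by $x_1,\dots,x_k$ multiplies $|\Delta(y)|$ by $|\det(f_i(x_l))_{i\in I,\,l\le k}|$. Hence

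$$\mathbb E\int|\det(f_i(x_l))|^\beta\,d\nu^k(x)=Z^{-1}\iint 1_{\{\Delta(y)\ne0\}}|\Delta(x,y_{I^c})|^\beta\,d\nu^k(x)\,d\nu^n(y)\le1.$$

The case $k=1$ is the first claim. The second follows from Jensen's inequality and the identity $\int\det(f_i(x_l))^2\,d\nu^k=k!\,\Gamma_\nu(f_I)$. ∎

Lemma 6 already proves Theorem 3 for bounded $n$. For large $n$, set

$$\Lambda=\lfloor(\log n)^{1/62900}\rfloor,\quad B=\Lambda^{17},\quad\beta=B^{71},\quad M=\Lambda^{3\beta},\quad\delta=B^{-1201}.$$

Then $\log n\ge B^{3700}$. We shall prove

$$\mathbb P\bigl(\|f_1\|_\beta\le\Lambda\|f_1\|_2\bigr)\le1/\Lambda. \tag{4}$$

Given (4), Lemma 6 and Cauchy–Schwarz yield

$$\mathbb E\|f_1\|_2^2\le\Lambda^{-2}\,\mathbb E\|f_1\|_\beta^2+\Lambda^{-1/2}\bigl(\mathbb E\|f_1\|_\beta^4\bigr)^{1/2}\le2\Lambda^{-1/2}.$$

Theorem 3 then follows by exchangeability. **For the rest of this section, assume that (4) fails.**

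### 3.2. A range in which the conditional density is stable

Put $f=f_1/\|f_1\|_\beta$. Let $\mathcal G_j$ be the $\sigma$-field generated by $(y_l)_{l>j}$, and let $p_j$ be the $\nu$-density of $y_1$ given $\mathcal G_j$. Then

$$p_1=|f|^\beta,\qquad p_j=\mathbb E[p_1\mid\mathcal G_j].$$

The quantity $\phi(j)=\mathbb E\int\log(p_j+1/M)\,d\nu$ lies in $[-\log M,\log2]$. Put
$$R=M\lceil\exp(2B^{1200})\rceil,\qquad J=\lceil16\delta^{-2}\log(2M)\rceil.$$
Since $J\le B^{2474}$ and $\log R\le3B^{1200}$, we have $2R^J\le n$. So two consecutive terms $N'$ and $N=RN'$ of the sequence $2,2R,\dots,2R^J$ satisfy $\phi(N)-\phi(N')\le\delta^2/16$.

Let $w=(p_{N'}+1/M)/(p_N+1/M)$. Then $\mathbb E[w\mid\mathcal G_N]=1$. Using $-\log w\ge2(1-\sqrt w)$ and then Cauchy–Schwarz,

$$\frac{\delta^2}{16}\ge\mathbb E\int(1-\sqrt w)^2\,d\nu\ge\frac14\Bigl(\mathbb E\int|w-1|\,d\nu\Bigr)^2.$$

Define the $\mathcal G_N$-measurable objects $\Omega=\{p_N\ge1/M\}$ and $\mu=\nu(\cdot\mid\Omega)$. On $\Omega$ we have $|p_{N'}/p_N-1|\le2|w-1|$. Therefore

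$$\mathbb E\int_\Omega|p_{N'}/p_N-1|\,d\nu\le\delta. \tag{5}$$

Moreover $\mathbb E\int_{\Omega^c}|f|^\beta d\nu=\mathbb E\int_{\Omega^c}p_N\,d\nu\le1/M$, so $\mathbb E\|f1_{\Omega^c}\|_2\le\Lambda^{-3}$. Since (4) fails, the event

$$\mathcal E=\{\|f1_\Omega\|_2\ge1/(2\Lambda)\}$$

has probability at least $1/\Lambda-2/\Lambda^2\ge1/(2\Lambda)$. On $\mathcal E$, Hölder's inequality and $\|f\|_\beta=1$ give

$$\nu(\Omega)\ge(2\Lambda)^{-4},\qquad\|f\|_{L^\beta(\mu)}\le\nu(\Omega)^{-1/2}\le2\Lambda\|f\|_{L^2(\mu)}. \tag{6}$$

### 3.3. Rejection sampling

Let $\mathcal I=\{N',\dots,N\}$ and $T=|\mathcal I|/M\ge N/(2M)$. Given $y$, select each $i\in\mathcal I$ independently, with probability $1/(Mp_N(y_i))$ if $y_i\in\Omega$ and with probability zero otherwise. Let $\mathcal S$ be the selected set and $D=|\mathcal S|$.

For $i\in\mathcal I$, let $\mathcal K_i$ be generated by $\mathcal S\setminus\{i\}$ and the points $y_l$ with $l\ge N'$, $l\ne i$. Let $p^{(i)}$ be the density of $y_i$ given $\mathcal K_i$. Once those points are known, the other selection decisions carry no information about $y_i$. By exchangeability, $(p^{(i)},p_N)$ therefore has the same law as $(p_{N'},p_N)$. By (5),

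$$\delta_i:=\int_\Omega|p^{(i)}/p_N-1|\,d\nu\quad\text{satisfies}\quad\mathbb E\delta_i\le\delta.$$

Put $\pi_i=\mathbb P(i\in\mathcal S\mid\mathcal K_i)$, and let $\mu^{(i)}$ be the law of $y_i$ given $\mathcal K_i$ and $i\in\mathcal S$. Then $M\pi_i\mu^{(i)}=1_\Omega\,(p^{(i)}/p_N)\,\nu$. It follows that

$$|M\pi_i-\nu(\Omega)|\le\delta_i,\qquad M\pi_i\|\mu^{(i)}-\mu\|_1\le2\delta_i.$$

These imply

$$\mathbb E\sum_{i\in\mathcal S}\|\mu^{(i)}-\mu\|_1\le2\delta T,\qquad\mathbb E|D-\nu(\Omega)T|\le\delta T+\sqrt T\le2\delta T. \tag{7}$$

For the second estimate, start from $\mathcal G_N$ and reveal the selection decisions one at a time. The conditional probability of selecting $i$ is a conditional expectation of $\pi_i$. Hence the sum of these probabilities is within $\delta T$ of $\nu(\Omega)T$ in $L^1$. Its difference from $D$ is a martingale with second moment at most $\mathbb ED=T\,\mathbb E\nu(\Omega)\le T$.

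Finally, Lemma 6 shows that $\mathbb EQ\le1$, where

$$Q=\sum_{k=1}^N2^{-k}\binom Nk^{-1}\sum_{I\subseteq[N],\ |I|=k}(k!\,\Gamma_\nu(f_I))^{\beta/2}.$$

### 3.4. Applying Proposition 5

Let $\mathcal H$ be generated by $\mathcal G_N$, $\mathcal S$ and $(y_i)_{i\in\mathcal I\setminus\mathcal S}$. With probability at least $1/(4\Lambda)$ we have $\mathbb P(\mathcal E\mid\mathcal H)\ge1/(4\Lambda)$. Since $1/(4\Lambda)>3\Lambda^{-2}$, Markov's inequality and (7) give an atom of $\mathcal H$ on which

$$\mathbb P'(\mathcal E)\ge\frac1{4\Lambda},\qquad\mathbb E'Q\le\Lambda^2,$$
$$\mathbb E'\sum_{i\in\mathcal S}\|\mu^{(i)}-\mu\|_1\le2\Lambda^2\delta T,\qquad|D-\nu(\Omega)T|\le2\Lambda^2\delta T.$$

Here primes on $\mathbb P$ and $\mathbb E$ denote conditioning on that atom. On it, $\Omega$, $\mu$ and $\mathcal S$ are fixed, and (6) gives $D\ge\Lambda^{-5}T$.

Let $V$ consist of the restrictions to $\Omega$ of the functions in $\mathcal V$ that vanish at every $y_l$ with $l\ge N'$, $l\notin\mathcal S$. This space is also fixed, and its dimension is $D+D_0$ with $0\le D_0\le N'-1$. The pairs $(y_i,f_i|_\Omega)_{i\in\mathcal S}$ lie in $\Omega\times V$ and are exchangeable under $\mathbb P'$. We check the hypotheses of Proposition 5 for them.

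(a) We have $D\ge\Lambda^{-5}N/(2M)\ge N'\exp(B^{1200})$.

(b) The law of a selected point $y_i$, given the other selected points, is $\mu^{(i)}$. By exchangeability, $\mathbb E'\|\mu^{(i)}-\mu\|_1\le2\Lambda^7\delta\le B^{-1200}$.

(c) For $I\subseteq\mathcal S$ with $|I|=k\ge1$, exchangeability gives

$$\mathbb E'(k!\,\Gamma_\nu(f_I))^{\beta/2}\le\Lambda^22^k\binom Nk\Big/\binom Dk\le\Lambda^2(4e\Lambda^5M)^k\le M^{2k}.$$

Thus $\mathbb E'[k!\,\Gamma_\nu(f_I)]\le M^{4k/\beta}=\Lambda^{12k}$. Since $\Gamma_\mu(f_I)\le\nu(\Omega)^{-k}\Gamma_\nu(f_I)$, we get $\mathbb E'[k!\,\Gamma_\mu(f_I)]\le(16\Lambda^{16})^k\le B^k$.

As $N'\ge2$, the function $f|_\Omega$ belongs to $V$ and vanishes at all selected points. Proposition 5 and (6) imply $\mathbb P'(\mathcal E)\le1/B<1/(4\Lambda)$. This contradiction proves (4), and hence Theorem 3. ∎

## 4. Proof of Proposition 5

Function norms now refer to $\mu$. Inequalities between powers of $B$ use that $B$ is sufficiently large.

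We reveal the points in decreasing order of index. For $D_0\le j\le D_0+D$, put

$$V_j=\{f\in V:f(z_l)=0\text{ for all }l>j\}.$$

The existence of the $h_i$ shows that $\dim V_j=j$. Let $\mathcal F_j$ be generated by $(z_l)_{l>j}$, and write $\mathbb E_j=\mathbb E[\,\cdot\mid\mathcal F_j]$. For $j>D_0$, let $\mu_j$ be the law of $z_j$ given $\mathcal F_j$, and put $\varepsilon_j=\|\mu_j-\mu\|_1$. By (b) and convexity, $\mathbb E\varepsilon_j\le B^{-1200}$.

Let $P_j$ be the orthogonal projection of $L^2(\mu)$ onto $V_j$, and let $K_j$ be its kernel. Put $k_j(y)=K_j(\cdot,y)$, so that $\langle f,k_j(y)\rangle=(P_jf)(y)$. Let $\hat k_j(y)=k_j(y)/\|k_j(y)\|_2$, or zero if $k_j(y)=0$. Define

$$u_j=K_j/j,\qquad\ell_j(y)=u_j(y,y),\qquad\rho_j(x,y)=\langle\hat k_j(x),\hat k_j(y)\rangle,\qquad e_j=\hat k_j(z_j).$$

Then $e_j$ is a unit vector spanning $V_j\ominus V_{j-1}$, and

$$K_{j-1}(x,y)=K_j(x,y)-e_j(x)e_j(y),$$
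$$\int k_j\otimes k_j\,d\mu=P_j,\qquad\int\ell_j\,d\mu=1,\qquad\iint u_j^2\,d\mu\,d\mu=\frac1j.$$

Steps 1–4 find a dimension $d$ at which large values of $u_d$ are extremely rare outside a small exceptional set of points. Step 5 deduces that the functions in $V_d$ with comparable $L^2$ and $L^\beta$ norms have a small net. Step 6 shows that the next $d/2$ points eliminate all these functions.

### Step 1. The diagonal is rarely small

Put $s=B^{-2400}$ and $d_0=2^B(D_0+1)$, and let $j\ge d_0$. For $I\subseteq(D_0,j]$, the families $(h_i)_{i\in I}$ and $(k_j(z_i))_{i\in I}$ are biorthogonal. By Cauchy–Schwarz in the exterior power and Hadamard's inequality,

$$1\le\Gamma_\mu(h_I)\prod_{i\in I}K_j(z_i,z_i).$$

Let $U$ count the indices $i\in(D_0,j]$ with $\ell_j(z_i)<s$. By (c), Markov's inequality and a union bound,

$$\mathbb P(U\ge k)\le\binom jk\frac{(Bsj)^k}{k!}\le\Bigl(\frac{e^2Bsj^2}{k^2}\Bigr)^k.$$

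This is at most $4^{-k}$ for $k\ge2ej\sqrt{Bs}$, so $\mathbb EU\le2ej\sqrt{Bs}+1$. By exchangeability, $\mathbb EU=(j-D_0)\,\mathbb E\mu_j\{\ell_j<s\}$.

Define the measure $\xi_j=1_{\{\ell_j\ge s\}}\min(\mu,\mu_j)$ and write its mass as $1-\kappa_j$. Then

$$\mathbb E\kappa_j\le4e\sqrt{Bs}+2/j+\mathbb E\varepsilon_j\le B^{-1199}. \tag{8}$$

### Step 2. A long interval with small correlations

Put $T_j=\int\hat k_j\otimes\hat k_j\,d\xi_j$ and

$$\theta_j=\kappa_j+j\|T_j-P_j/j\|_F^2+j\iint\rho_j^4\,d\xi_j\,d\xi_j.$$

Consider the potential

$$\Phi_j=\int\log\max(\ell_j,s/4)\,d\mu\in[\log(s/4),\log2].$$

We have $\ell_{j-1}(y)=\frac j{j-1}\ell_j(y)(1-\rho^2)$, where $\rho=\rho_j(y,z_j)$. So in passing from $j$ to $j-1$, the integrand increases by at most $1/(j-1)$. Where $\ell_j(y)\ge s$, it increases by at most

$$\frac1{j-1}+\log\max(1-\rho^2,\tfrac14)\le\frac1{j-1}-\rho^2-\frac{\rho^4}4.$$

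Since $\operatorname{tr}T_j=1-\kappa_j$,

$$\iint\rho_j^2\,d\xi_j\,d\xi_j=\|T_j\|_F^2=\|T_j-P_j/j\|_F^2+\frac{1-2\kappa_j}j.$$

Integrate over $y\sim\mu$ and $z_j\sim\mu_j$. Both measures dominate $\xi_j$, so

$$\mathbb E_j\Phi_{j-1}-\Phi_j\le\frac1{j(j-1)}+\frac{3\kappa_j}j-\frac{\theta_j}{4j}.$$

Sum over $d_0<j\le2^{B^{1181}}d_0$, a range permitted by (a). By (8),

$$\sum_j\frac{\mathbb E\theta_j}j\le4\bigl(\log(8/s)+1+3B^{-18}\bigr)\le B.$$

Split this range into $B^{1101}$ consecutive intervals with equal ratios of endpoints. One of them, $(d,d']$, satisfies

$$d'=2^{B^{80}}d,\qquad\sum_{d<j\le d'}\frac{\mathbb E\theta_j}j\le B^{-1100},\qquad\sum_{d<j\le d'}\frac{\mathbb E\sqrt{\theta_j}}j\le B^{-510}. \tag{9}$$

The last inequality follows from the preceding one by Cauchy–Schwarz. The integer $d$ is deterministic and even, and $d/2>D_0$. In Steps 3 and 4, $j$ ranges over $(d,d']$.

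### Step 3. A large set of regular points

Put $S_j=\mathbb E_j[e_j\otimes e_j]$. The operator $S_j-T_j$ is positive semidefinite with trace $\kappa_j$. Hence $\operatorname{tr}|S_j-P_j/j|\le2\sqrt{\theta_j}$. Define

$$a_j(y)=\frac{e_j(y)^2}j=\ell_j(y)\rho_j(y,z_j)^2,\qquad b_j(y)=\frac1j\bigl\langle|S_j-P_j/j|\,k_j(y),k_j(y)\bigr\rangle.$$

Then

$$\int a_j\,d\mu=\frac1j,\qquad\int b_j\,d\mu\le\frac{2\sqrt{\theta_j}}j,\qquad\mathbb E_ja_j\le\frac{\ell_j}j+b_j. \tag{10}$$

Let $H=B^{120}$. Decompose the law of $(y,z_j)$ as

$$\mu\otimes\mu_j=\xi_j\otimes\xi_j+(\mu-\xi_j)\otimes\mu_j+\xi_j\otimes(\mu_j-\xi_j).$$

On $\{\ell_j(y)\le H\}$, use $a_j^2\le H^2\rho_j^4$ for the first part. For the other two, use $a_j^2\le Ha_j$ and (10). This gives

$$\mathbb E_j\int_{\{\ell_j\le H\}}a_j^2\,d\mu\le\frac{H^2\theta_j+H(H\kappa_j+2\sqrt{\theta_j})+H\kappa_j}j\le\frac{3H^2(\theta_j+\sqrt{\theta_j})}j. \tag{11}$$

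Also $\ell_j\le2\ell_{j'}$ whenever $j\le j'\le2j$. Markov's inequality at the indices $2d,4d,\dots,d'$ therefore gives $\mu\{\max_j\ell_j>H\}\le2B^{-40}$.

Put $v=B^{-200}$ and define the $\mathcal F_d$-measurable set

$$G=\Bigl\{y:\ \ell_d(y)\le B^{32},\quad\sum_j\bigl(b_j+a_j^2+\mathbb E_ja_j^2\bigr)(y)\le v\Bigr\}.$$

By (9)–(11) and Markov's inequality,

$$\mathbb E\mu(G^c)\le B^{-32}+2B^{-40}+Cv^{-1}H^2B^{-510}\le2B^{-32}. \tag{12}$$

### Step 4. Large correlations in $G$ are exponentially rare

Put $\tau=B^{-57}$ and

$$q=(\mu\otimes\mu)\{(x,y)\in G^2:|u_d(x,y)|>\tau\}.$$

Fix $x,y\in\Omega$. The increment of $u_j(x,y)$ is

$$u_{j-1}(x,y)-u_j(x,y)=\frac1{j-1}\bigl\langle(P_j/j-e_j\otimes e_j)k_j(x),k_j(y)\bigr\rangle.$$

Its conditional mean has absolute value at most $b_j(x)+b_j(y)$. Its centered part is $m_j=\mathbb E_j\zeta_j-\zeta_j$, where $\zeta_j=e_j(x)e_j(y)/(j-1)$. We have

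$$\zeta_j^2\le2\bigl(a_j(x)^2+a_j(y)^2\bigr),\qquad m_j^2+\mathbb E_jm_j^2\le2(\zeta_j^2+\mathbb E_j\zeta_j^2).$$

Thus, on the event $x,y\in G$, the total drift is at most $2v\le\tau/4$ in absolute value, and

$$W:=\sum_j(m_j^2+\mathbb E_jm_j^2)\le8v.$$

On that event, $|u_d(x,y)|>\tau$ forces either $|u_{d'}(x,y)|>\tau/4$ or $|\sum_jm_j|>\tau/2$.

We use the martingale inequality of Bercu and Touati [BT]:

$$\mathbb P\Bigl(\Bigl|\sum_jm_j\Bigr|>t,\ W\le w\Bigr)\le2e^{-t^2/(2w)}. \tag{13}$$

It holds because $e^{x-x^2/2}\le1+x+x^2/2$ makes $\exp\bigl(\lambda\sum m_j-\frac{\lambda^2}2\sum(m_j^2+\mathbb E_jm_j^2)\bigr)$ a supermartingale for every real $\lambda$. In particular, (13) also applies conditionally to the increments after a stopping time.

Stop when the partial sum of the $m_j$ first exceeds $\tau/8$ in absolute value. By the maximal inequality, this happens with probability at most $64\tau^{-2}\sum_j\mathbb Em_j^2$. If $W\le8v$, the overshoot is at most $\sqrt{8v}\le\tau/8$. For the total to exceed $\tau/2$, the remaining increments must then sum to more than $\tau/4$ in absolute value. By (13),

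$$\mathbb P\Bigl(\Bigl|\sum_jm_j\Bigr|>\frac\tau2,\ W\le8v\Bigr)\le128\,\tau^{-2}e^{-\tau^2/(256v)}\sum_j\mathbb Em_j^2.$$

Now integrate over $x,y$. We have $\iint\sum_j\mathbb Em_j^2\,d\mu\,d\mu\le\sum_j(j-1)^{-2}\le2/d$ and $\iint u_{d'}^2\,d\mu\,d\mu=1/d'$. Hence

$$\mathbb E[dq]\le16\tau^{-2}2^{-B^{80}}+256\tau^{-2}e^{-B^{86}/256}\le e^{-B^{79}}.$$

Together with (12), this shows that with probability at least $1-3B^{-2}$,

$$\mu(G^c)\le B^{-30}\qquad\text{and}\qquad dq\le e^{-B^{78}}. \tag{14}$$

### Step 5. A small net

Condition on $\mathcal F_d$ and assume (14). Let

$$\mathcal C=\{f\in V_d:\|f\|_2=1,\ \|f\|_\beta\le B\}.$$

**Claim.** *There is a $B^{-6}$-net $\mathcal N\subseteq\mathcal C$, in the $L^2$ norm, with $|\mathcal N|\le\exp(B^{-6}d)$.*

We may assume $\mathcal C\ne\varnothing$. Let $g$ be a standard Gaussian vector in $V_d$. The process $\gamma(y)=g(y)/\sqrt d$ has covariance $u=u_d$. Put $L=B^{19}$ and

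$$\psi(y)=L^{-1}e^{-L^2\ell_d(y)/2}\sinh(L\gamma(y)),\qquad\chi=\psi-\gamma.$$

The Gaussian moment generating function gives

$$\mathbb E_g\psi(x)\psi(y)=L^{-2}\sinh(L^2u(x,y)),\qquad\mathbb E_g\psi(x)\gamma(y)=u(x,y).$$

Therefore

$$\mathbb E_g\|P_d(1_G\chi)\|_2^2=d\iint_{G^2}u\,\bigl(L^{-2}\sinh(L^2u)-u\bigr)\,d\mu\,d\mu.$$

Where $|u|\le\tau$, the integrand is at most $L^4\tau^2u^2=B^{-38}u^2$. On all of $G^2$ we have $|u|\le B^{32}$, so the integrand is at most $B^{32}e^{B^{70}}$. By (14),

$$\mathbb E_g\|P_d(1_G\chi)\|_2\le\bigl(B^{-38}+B^{32}e^{B^{70}}dq\bigr)^{1/2}\le2B^{-19}. \tag{15}$$

Let $p=\beta/(\beta-1)$. Since $|\sinh t|^p\le\cosh(pt)$, for $y\in G$ we have

$$\bigl(\mathbb E_g|\psi(y)|^p\bigr)^{1/p}\le L^{-1}\exp\Bigl(\frac{L^2\ell_d(y)}{2(\beta-1)}\Bigr)\le\frac2L.$$

Hence $\mathbb E_g\|1_G\psi\|_p\le2/L$.

Define $\Sigma f=P_d(1_Gf)$. For $f\in\mathcal C$,

$$d^{-1/2}\langle\Sigma f,g\rangle=\int_Gf\psi\,d\mu-\langle f,P_d(1_G\chi)\rangle\le B\|1_G\psi\|_p+\|P_d(1_G\chi)\|_2.$$

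With (15), this gives $\mathbb E_g\sup_{f\in\mathcal C}\langle\Sigma f,g\rangle\le B^{-17}\sqrt d$.

Take a maximal set $\mathcal N\subseteq\mathcal C$ that is $B^{-13}$-separated in the seminorm $\|\Sigma\,\cdot\|_2$. Sudakov's inequality states that an $\epsilon$-separated set $Y$ in Euclidean space satisfies $\epsilon\sqrt{\log|Y|}\le C\,\mathbb E\sup_{y\in Y}\langle y,g\rangle$. Thus $\log|\mathcal N|\le CB^{-8}d\le B^{-6}d$.

For $f\in\mathcal C$, choose $f'\in\mathcal N$ with $\|\Sigma(f-f')\|_2\le B^{-13}$. Then

$$\|f-f'\|_2^2\le\langle\Sigma(f-f'),f-f'\rangle+\|f-f'\|_4^2\,\mu(G^c)^{1/2}\le2B^{-13}+4B^{-13}\le B^{-12}.$$

This proves the claim.

### Step 6. The next $d/2$ points eliminate $\mathcal C$

This is a small-ball argument in the spirit of [Me]. Remain conditioned on $\mathcal F_d$, with (14) in force, and fix $f\in\mathcal N$. Since $\|f\|_2=1$ and $\|f\|_4\le B$, the Paley–Zygmund inequality gives $\mu\{|f|\ge1/2\}\ge B^{-4}/2$.

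For $d/2<j\le d$, let $X_j$ be the indicator of the event

$$\|f-P_jf\|_2>B^{-6}\quad\text{or}\quad\langle f,e_j\rangle^2\ge B^{-6}/d.$$

The first alternative is $\mathcal F_j$-measurable. If it fails, the set $\{|P_jf|\ge1/4,\ \ell_j\le B^5\}$ has $\mu$-measure at least

$$B^{-4}/2-16B^{-12}-B^{-5}\ge B^{-5}.$$

If $z_j$ falls in this set, then

$$\langle f,e_j\rangle^2=\frac{(P_jf)(z_j)^2}{j\,\ell_j(z_j)}\ge\frac1{16B^5d}\ge\frac{B^{-6}}d.$$

So in all cases $\mathbb E_jX_j\ge B^{-5}-\varepsilon_j$. Since $\mathbb E_je^{-X_j}\le\exp(-\mathbb E_jX_j/2)$, iteration gives

$$\mathbb E_d\exp\Bigl(\frac{B^{-5}d}4-\frac12\sum_j\varepsilon_j-\sum_jX_j\Bigr)\le1, \tag{16}$$

where the sums now run over $d/2<j\le d$.

Suppose $\operatorname{dist}(f,V_{d/2})\le B^{-6}$. Then the first alternative never occurs, and $\sum_j\langle f,e_j\rangle^2\le B^{-12}$. Hence $\sum_jX_j\le B^{-6}d$. By (16),

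$$\mathbb P\Bigl(\operatorname{dist}(f,V_{d/2})\le B^{-6},\ \sum_j\varepsilon_j\le B^{-6}d\ \Big|\ \mathcal F_d\Bigr)\le e^{-B^{-5}d/8}.$$

If $\mathcal C$ meets $V_{d/2}$, some $f\in\mathcal N$ is within $B^{-6}$ of $V_{d/2}$. Unconditionally, Markov's inequality gives $\mathbb P(\sum_j\varepsilon_j>B^{-6}d)\le B^{-1194}$. Take a union bound over $\mathcal N$ and add the probability that (14) fails. As $d\ge2^B$,

$$\mathbb P(\mathcal C\cap V_{d/2}\ne\varnothing)\le3B^{-2}+B^{-1194}+e^{B^{-6}d-B^{-5}d/8}\le1/B.$$

Every function in $V$ that vanishes at all the $z_i$ lies in $V_{d/2}$. This proves Proposition 5. ∎
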